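\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CH}{\mathcal H}
\newcommand{\tCH}{\widetilde{\mathcal H}}
\newcommand{\CT}{\mathcal T}
\newcommand{\CD}{\mathcal D}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Tors}{Tors}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem*{conjec}{Conjecture}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{defin}{Definitions}
\newtheorem*{examples}{Examples}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Torsion of the Khovanov homology and band moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shumakovitch conjectured that forests of unknots are the only links without
$2$-torsion in their Khovanov homology. This was recently proved for knots,
but is open for links. We show that the number of $\Z_2$ summands in the
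Khovanov homology of a link bounds the drop of its mod~$2$ rank under every
band move and every crossing change. The bound is linear, and its constant is
sharp. It implies the conjecture for all links that are one such move away
from a forest of unknots. The main step expresses the first differential of
the $E(-1)$ spectral sequence of a link as a commutator with the Turner
differential.
\end{abstract}
\maketitle

\section{Introduction}
Let $L$ be a link in $S^3$ with $\ell$ components, and let $\CH^{i,j}(L)$ be
its integer Khovanov homology~\cite{Kh}. We write $\CH_{\Z_2}(L)$ and
$\tCH_{\Z_2}(L)$ for the standard and the reduced homology over $\Z_2$. The
former has twice the dimension of the latter~\cite{Sh1}. A \emph{forest of
unknots} is a link built from unknots and Hopf links by connected sums and
disjoint unions. The homology of such a link is free.

\begin{conjec}[Shumakovitch~\cite{Sh1}]
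If $L$ is not a forest of unknots, then $\CH(L)$ has an element of order~$2$.
\end{conjec}

Shumakovitch proved this for alternating links. Asaeda and
Przytycki~\cite{AP} and Przytycki and Sazdanovi\'c~\cite{PS} treated many
adequate and semi-adequate links. Gujral and Wang~\cite{GW} showed that a
proper rational tangle replacement cannot lower the rank of a knot without
$2$-torsion. Cheng~\cite{Ch} has now proved the conjecture for all knots. His
argument ends with results on the knot Floer homology of knots.

This paper does not settle the conjecture for all links. We prove an
inequality that holds for every link, and deduce the conjecture whenever a
single move lowers the rank sufficiently.

\begin{defin}
Let $t(L)$ be the number of $\Z_2$ summands in the canonical decomposition of
$\CH(L)$. The \emph{excess} of $L$ is
\[ e(L)=\dim\CH_{\Z_2}(L)-2^\ell . \]
A \emph{move} is a crossing change or a surgery along an embedded band. The
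crossing may involve two different components, and the band need not respect
any orientation. A move that lowers the number of components is a
\emph{fusion}.
\end{defin}

The excess is non-negative. By a theorem of Xie and Zhang~\cite{XZ}, it is
zero only for forests of unknots. Our main result is the following.

\begin{mainthm}\label{thm:main}
Let $L'$ be obtained from $L$ by one move. Put $m=2$ if the move is a fusion
and $m=1$ otherwise. Then
\[ 8\,t(L)\ \ge\ e(L)-m\,e(L'). \]
\end{mainthm}

\begin{maincor}\label{cor:minimal}
If $\CH(L)$ has no $\Z_2$ summand, then no move that preserves the number of
components lowers $\dim\CH_{\Z_2}(L)$, and no fusion lowers it by more than a
half.
\end{maincor}

\begin{maincor}\label{cor:forest}
Suppose that one move turns $L$ into a forest of unknots. Then
\[ e(L)/8\le t(L)\le e(L)/2 . \]
In particular, $\CH(L)$ has a $\Z_2$ summand unless $L$ is a forest itself.
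Moreover, all but $2^{\ell-1}$ generators of $\tCH_{\Z_2}(L)$ can be arranged
in pairs whose bidegrees differ by $(3,6)$.
\end{maincor}

\begin{examples}
Corollary~\ref{cor:forest} applies to the boundary of every embedded annulus
or M\"obius band, whatever its knotting and twisting, since one cut turns the
surface into a disk. It also applies to the knot $8_{19}$, for which $e=8$ and
$t=1$ (see the Appendix). Hence the constant $8$ cannot be lowered.
\end{examples}

Theorem~\ref{thm:main} comes from comparing two differentials on
$\tCH_{\Z_2}(L)$. The Turner differential $b$ has bidegree $(1,2)$, and its
rank is at most $t(L)$. The differential $\delta$ of bidegree $(3,6)$ is the
first one in the $E(-1)$ spectral sequence of Rasmussen~\cite{Ra} and
Ballinger~\cite{Ba}. We construct $\delta$ from a diagram in
section~\ref{sec:complex} and never use its invariance.

\begin{mainthm}\label{thm:comm}
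For every connected link diagram with at least one crossing there is an
operator $f$ of bidegree $(2,4)$ on $\tCH_{\Z_2}(L)$ such that
$\delta=fb+bf$.
\end{mainthm}

\begin{mainthm}\label{thm:moves}
In the setting of Theorem~\ref{thm:main}, one has
$4\rk\delta\ge e(L)-m\,e(L')$ for a suitable diagram of $L$.
\end{mainthm}

\begin{rem}
Our chain complex is a version for links of the one in~\cite{Ch}, which in
turn follows~\cite{Ba}. For knots, Cheng's conjugation formula already implies
that $\delta=0$ whenever $b=0$. We borrow from~\cite{Ch} the use of interlaced
crossings and the idea of recognizing an operator by its commutators with the
dots (Lemma~\ref{lem:glue}). Maps for non-orientable cobordisms in this theory
were introduced in~\cite{Ba}. Sums of products of dot-sliding homotopies, as in
section~\ref{sec:bands}, go back to Gorsky, Hogancamp, and Mellit~\cite{GHM}.
The count of torsion summands is modeled on~\cite{Al,GW}. Gong and
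Marengon~\cite{GM} gave torsion bounds for non-orientable bands in knot Floer
homology.
\end{rem}

Section~\ref{sec:complex} introduces the complex. Theorem~\ref{thm:comm} is
proved in section~\ref{sec:comm}, and the remaining results in
section~\ref{sec:moves}. The Appendix treats the knot $8_{19}$.

\section{A deformation of the Khovanov chain complex}\label{sec:complex}

From now on the coefficients are in $\Z_2$, and $[\phi,\psi]$ stands for
$\phi\psi+\psi\phi$. We put $g(X)=X^2+hX$. This polynomial is additive in $X$,
and $g(X+h)=g(X)$.

\subsection{The Turner differential}
The reduced Bar-Natan complex~\cite{BN,Tu} of a diagram with a base point
assigns to a Kauffman state $s$ the module
\[ N_s=\Z_2[h,X_\gamma]\big/\bigl(g(X_\gamma)\bigr), \]
where $\gamma$ runs over the circles of $s$ that miss the base point. The
marked circle gets the label $0$. When circles with labels $X$ and $X'$ merge,
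the edge map sets $X=X'$. When they arise by splitting, it multiplies by
$X+X'+h$. At $h=0$ this is the reduced Khovanov complex. The part of the
differential that is linear in $h$ induces $b$.

\begin{lem}\label{lem:turner}
$\rk b\le t(L)$.
\end{lem}
\begin{proof}
The unreduced Bar-Natan complex over $\Z_2[h]$ is a sum of two copies of the
reduced one~\cite{Wi}. So the Turner differential $d_T$ on $\CH_{\Z_2}(L)$ has
rank $2\rk b$. By~\cite[Lemma~3.2.A]{Sh2}, $d_T$ is the commutator of the
Bockstein homomorphism with the $(0,2)$-differential of~\cite{Sh1}. The
Bockstein homomorphism has rank $t(L)$, so $\rk d_T\le2\,t(L)$.
\end{proof}

\subsection{Generators and the differential}\label{sec:gens}
Let $D\subset S^2$ be a connected diagram of $L$ with $n\ge1$ crossings and a
base point on an edge $e_0$. Assign a variable $X_e$ to every edge. Number the
four ends at each crossing cyclically, so that the $0$-smoothing joins $1$ to
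$2$ and $3$ to $4$. Let $P$ be the quotient of $\Z_2[h,X_e]$ by $X_{e_0}$ and
by the sums $X_1+X_2+X_3+X_4$ at all crossings. The graph $D$ has first Betti
number $n+1$, so $P$ is a polynomial ring in $h$ and $n$ more variables. Each
crossing gives three linear forms
\[ F_0=X_1+X_2,\qquad F_1=X_1+X_4,\qquad Z=X_1+X_3+h, \]
whose sum is $h$.

There is also an oriented description. Orient $D$ and color its faces in the
checkerboard fashion, with black to the left of $e_0$. Put $x_e=X_e$ if black
lies to the left of $e$, and $x_e=X_e+h$ otherwise. If the two strands at a
crossing run from $p$ to $p'$ and from $q$ to $q'$, then
$Z=x_p+x_{p'}=x_q+x_{q'}$. The forms $F_0,F_1$ are, in some order,
\[ A=x_p+x_{q'}=x_{p'}+x_q,\qquad B=x_p+x_q+h . \]
We claim that
\begin{equation}\label{eq:sums}
\sum_c A_cZ_c=0,\qquad \sum_c A_cB_cZ_c=0,
\end{equation}
where $c$ runs over the crossings. To see this, work in the ring
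$\Z[x_e]/(x_p+x_q-x_{p'}-x_{q'})$, which has no torsion, and lift $AZ$ to
$w=(x_{p'}-x_p)(x_{q'}-x_p)$. At a crossing, the outgoing squares minus the
incoming ones give $-2w$, and the cubes give $-3(x_p+x_q)w$. Both expressions
sum to zero over all crossings, and \eqref{eq:sums} follows.

To each crossing assign a free $P$-module with basis
$v_{00},v_{10},v_{01},v_{11}$ and the operators
\begin{alignat*}{2}
a_0&:\ v_{00}\mapsto v_{10},\ \ v_{01}\mapsto Zv_{11};\qquad&
a_1&:\ v_{10}\mapsto Zv_{00},\ \ v_{11}\mapsto v_{01};\\
\sigma&:\ v_{00}\mapsto v_{01},\ \ v_{10}\mapsto Zv_{11};&
\xi&:\ v_{01}\mapsto Zv_{00},\ \ v_{11}\mapsto v_{10}.
\end{alignat*}
Basis vectors that are not listed go to zero. All four operators square to
zero, $[a_0,a_1]=[\sigma,\xi]=Z$, and the other pairs commute. Let $\CT(D)$ be
the tensor product of these modules over $P$, with a variable $u$ adjoined.
Define
\[ Q=\sum_c(F_0a_0+F_1a_1)_c,\qquad \CD=Q+u\sum_c\sigma_c . \]
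By~\eqref{eq:sums}, $\CD^2=Q^2=0$. Give $h$ and $X_e$ the bidegree $(0,-2)$,
give $u$ the bidegree $(-1,-3)$, and give $v_{00},v_{10},v_{01},v_{11}$ the
bidegrees $(0,0)$, $(0,-1)$, $(1,0)$, $(1,1)$. Then $\CD$ has bidegree
$(0,-3)$.

\subsection{Homology of a state}
Write $K(F;G)$ for the free module on $v,v'$ with the operator $v\mapsto Fv'$,
$v'\mapsto Gv$. The second indices of the basis vectors specify a state $s$,
which $Q$ preserves. The summand $(\CT_s,Q)$ of $\CT(D)/u$ is a tensor product
of factors $K(F_0;F_1Z)$ at the $0$-smoothings and $K(F_1;F_0Z)$ at the
$1$-smoothings. We also need the complex
$\mathcal K=\bigotimes_cK(Z;F_0F_1)$ over $P/(h)$.

\begin{lem}\label{lem:state}
$H(\CT_s,Q)\cong N_s$ as a $P$-module, where $X_e$ acts as the label of the
circle through $e$. The homology of $\mathcal K$ has dimension $2^{\ell-1}$.
\end{lem}
\begin{proof}
Write the factor at $c$ as $K(F_c;G_c)$. By curves we mean the circles of $s$
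in the first case and the components of $L$ in the second one, where $h=0$.
Let there be $k+1$ curves. Whenever a curve passes $c$, its edge variable
changes by $F_c$. So the quotient of the ground ring by all the $F_c$ is a
polynomial ring with one variable $X_\gamma$ for each unmarked curve. In this
ring $G_c=g(X_\gamma)+g(X_{\gamma'})$, where $\gamma$ and $\gamma'$ are the
curves at $c$.

Choose a spanning tree in the graph whose vertices are the curves and whose
edges are the crossings. The changes around any curve sum to zero. Removing
leaves one at a time, we express each $F_c$ from the tree through the other
$n-k$ forms. These forms lower the number of variables by $n-k$, so they are
linearly independent.

If $F$ is a non-zero-divisor on $C$, then the projection of a complex
$C\otimes K(F;G)$ to $(C/FC)\,v'$ is a chain map with acyclic kernel. We use
this to remove the $n-k$ factors outside the tree. What remains is the Koszul
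complex of the $k$ elements $G_c$ from the tree. They differ from the regular
sequence $g(X_\gamma)$ by an invertible linear substitution. Hence the homology
is the quotient by the $g(X_\gamma)$.
\end{proof}

\begin{lem}\label{lem:BN}
Up to a shift of the bigrading, $\bigoplus_sH(\CT_s,Q)$ with the differential
induced by $\sum\sigma_c$ is the reduced Bar-Natan complex.
\end{lem}
\begin{proof}
Let $s'$ be obtained from $s$ by merging, at $c$, circles with labels $X$ and
$X'$. Then $N_{s'}=N_s/(X+X')$, and $Z_c$ acts on $N_s$ as $X+X'+h$.
Multiplication by $Z_c$ identifies $N_{s'}$ with the annihilator of $X+X'$ in
$N_s$. The operators $\sigma_c$ and $\xi_c$ induce homogeneous $P$-linear maps
$N_s\to N_{s'}$ and $N_{s'}\to N_s$, in some order. These send $1$ to $\mu$ and
to $\mu'Z_c$ for some $\mu,\mu'\in N_{s'}$. Their composition is $Z_c$, so
$\mu\mu'=1$. Homogeneity gives $\mu=\mu'=1$. Finally, $\sigma_c$ has bidegree
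$(1,0)$, so the relative gradings are the usual ones.
\end{proof}

\subsection{The two-variable complex}\label{sec:two}
The modules $N_s$ are free over $\Z_2[h]$. Hence each $\CT_s$ admits a
homogeneous $\Z_2[h]$-linear deformation retraction onto $N_s$. We apply the
homological perturbation lemma (see~\cite[section~2]{Ba}) to the perturbation
$u\sum\sigma_c$. All series are finite, since $\sigma_c$ raises the number of
$1$-smoothings. We obtain a differential $u\,d$ on $\bigoplus_sN_s[u]$ and
homogeneous $\Z_2[h,u]$-linear homotopy equivalences
\[ \iota:\bigoplus_sN_s[u]\to\CT(D),\qquad
   \pi:\CT(D)\to\bigoplus_sN_s[u],\qquad \pi\iota=1 . \]
Modulo $u$, the maps $\iota$ and $\pi$ are those of the retraction, and $d$ is
the Bar-Natan differential.

The $j$-grading on $\bigoplus_sN_s$ has constant parity, $d$ preserves $j$, and
$u$ has odd $j$-degree. So $d$ involves $U=u^2$ only. Denote by $M$ the
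resulting complex of free $\Z_2[h,U]$-modules. Let $\Theta$ be a
$\Z_2[u]$-linear operator on $\CT(D)$ of even $j$-degree that commutes with
$\CD$. Then $\pi\Theta\iota$ is an operator on $M$ that commutes with $d$.
Modulo $U$, it is the map induced by $\Theta$ on the homology of $Q$.

Cancelling the constant entries of $d$ splits $M$ into a contractible complex
and a complex $M_{\min}=\tCH_{\Z_2}(L)[h,U]$ with differential
\begin{equation}\label{eq:min}
d=hb+U\delta+(\text{terms of degree at least $2$ in $h$ and $U$}).
\end{equation}
This defines $\delta$.

\section{Comparison of the two differentials}\label{sec:comm}

\subsection{Construction of a $(0,-2)$-operator}
At each crossing denote $a_0,a_1$ by $\alpha,\beta$, in the order for which
$F_0a_0+F_1a_1=A\alpha+B\beta$. Put $\theta=\alpha+\beta$, and let $\omega$ be
the projection onto the span of $v_{10}$ and $v_{11}$. Then
\begin{equation}\label{eq:local}
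[\CD,\beta]=AZ,\qquad [\CD,\theta]=(A+B)Z=g(Z),\qquad
[\CD,\omega]=A\alpha+B\beta .
\end{equation}

Let $K_0,\dots,K_{\ell-1}$ be the components of $L$, with $e_0$ on $K_0$. For
$i\ge1$ choose an edge $e_i$ on $K_i$. Put $x_i=x_{e_i}$, so that $x_0=0$. For
$i\ge1$, let $\partial_i$ be the derivation of $P$ that sends $x_e$ to $1$ for
$e$ on $K_i$ and kills $h$ and the other $x_e$. It acts on $\CT(D)$ through the
coefficients. It kills every $Z$. It sends both $A$ and $B$ to $1$ if exactly
one strand of the crossing lies on $K_i$, and to $0$ otherwise. Thus
\begin{equation}\label{eq:partial}
[\CD,\partial_i]=\sum\theta_c,
\end{equation}
where the sum is over the crossings of $K_i$ with the other components.

Travel along $K_0,K_1,\dots$ in turn, starting on each $K_i$ from $e_i$, and
record the crossings in a single word. Two crossings are \emph{interlaced} if
their occurrences alternate. Define
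\[ \Phi=\sum_{\{c,c'\}\ \text{interlaced}}\theta_c\theta_{c'}
   +\sum_{i\ge1}g(x_i)\partial_i
   +\sum_c(B_c+Z_c)\,\omega_c
   +\sum_{\{c,c'\}}\beta_c\beta_{c'} , \]
where the last sum is over all unordered pairs of distinct crossings.

\begin{lem}\label{lem:Phi}
$[\CD,\Phi]=h\sum_cB_c\beta_c$.
\end{lem}
\begin{proof}
Let the two strands of $c$ lie on $K_i$ and $K_k$, possibly with $i=k$. The sum
of $Z_{c'}$ over all $c'$ interlaced with $c$ equals the sum of $Z$ over the
letters strictly between the two occurrences of $c$. It telescopes to
$A_c+x_i+x_k$. Since $g$ is additive, the commutator of $\CD$ with the first
sum in $\Phi$ is
\[ \sum_c\bigl(g(A_c)+g(x_i)+g(x_k)\bigr)\theta_c . \]
By~\eqref{eq:partial}, the second sum cancels the terms $g(x_i)$ and $g(x_k)$.
Since $A+B+Z=h$, we have $g(A)=A(B+Z)$. After the third sum is added, the
contribution of a crossing becomes
\begin{align*}
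A(B+Z)(\alpha+\beta)+(B+Z)(A\alpha+B\beta)
 &=(A+h)(Z+h)\beta\\ &=(AZ+hB)\beta .
\end{align*}
The last sum contributes $\sum_c\bigl(\sum_{c'\ne c}A_{c'}Z_{c'}\bigr)\beta_c$.
By~\eqref{eq:sums}, this equals $\sum_cA_cZ_c\beta_c$.
\end{proof}

The operator $\sum B_c\beta_c$ is also a commutator with $\CD$. At each
crossing call $v_{10}$ \emph{special} if $B$ is the form $F_1$, and call
$v_{11}$ special if $B$ is the form $F_0$. Let $p\in P$ be a homogeneous
polynomial of degree $r$, and let $v$ be a basis vector of $\CT(D)$ with $r'$
special factors. Define $E(u^kp\,v)=(r+r')\,u^kp\,v$. The entries of $\CD$ at
one crossing are
\[
\begin{array}{lll}
v_{00}\mapsto F_0v_{10},&v_{10}\mapsto F_1Zv_{00},&v_{00}\mapsto uv_{01},\\
v_{01}\mapsto F_0Zv_{11},&v_{11}\mapsto F_1v_{01},&v_{10}\mapsto uZv_{11}.
\end{array}
\]
If $v_{10}$ is special, then exactly the entries of the second column change
the parity of $r+r'$. If $v_{11}$ is special, then exactly those of the first
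column do. Hence $[\CD,E]=\sum_cB_c\beta_c$, and
\[ \Omega=\Phi+hE \]
commutes with $\CD$. This operator is $\Z_2[u]$-linear, has bidegree $(0,-2)$,
and preserves the states. For every linear form $F\in P$,
\begin{equation}\label{eq:dots}
[\Omega,F]=hF+\sum_{i\ge1}g(x_i)\,\partial_iF .
\end{equation}
In particular, $[\Omega,h]=h^2$. On each $N_s$ the right-hand side acts as
$hF$.

\subsection{Compatible families of linear forms}
For knots, compare the next statement with~\cite[Lemma~4.2]{Ch}.

\begin{lem}\label{lem:glue}
Let $\Lambda$ be a $P$-linear chain map of bidegree $(0,-2)$ from the reduced
Bar-Natan complex to itself that preserves every $N_s$. Then $\Lambda$ is the
multiplication by a single linear form $\lambda\in P$.
\end{lem}
\begin{proof}
On $N_s$ the map is the multiplication by an element
$\kappa_sh+\sum_\gamma\mu_s(\gamma)X_\gamma$ with coefficients in $\Z_2$. As
$\Lambda$ is a chain map, these elements are carried to each other by the
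projections $N_s\to N_{s'}$ that merge two circles. (If the edge map is a
splitting, use its injectivity.) Therefore $\kappa_s$ is constant. The states
that contain a given circle form a subcube, so $\mu_s(\gamma)=\mu(\gamma)$
depends on $\gamma$ only. Moreover, $\mu$ is additive when two unmarked circles
merge.

The boundary of every face of $D$ is a circle of some state. The boundaries of
the $n$ faces not adjacent to $e_0$ are linearly independent mod~$2$ cycles.
After subtracting a linear form from $\Lambda$, we may thus assume that
$\kappa_s=0$ and that $\mu$ vanishes on these boundaries. We claim that then
$\mu=0$.

Let $\gamma$ be an unmarked circle of a state. Let $\Delta$ be the closed disk
bounded by $\gamma$ that misses the marked circle. We use induction on the
number of faces in $\Delta$. Say that the faces adjacent to $\gamma$ inside
$\Delta$ are black. Each smoothing opens a channel between two opposite
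corners. Switch, one at a time, the smoothings whose channels are black and lie
in $\Delta$. Each switch merges or splits circles made of edges from $\Delta$,
so the sum of $\mu$ over such circles does not change. In the end these circles
are the boundaries of the black faces in $\Delta$. Hence the sum is zero. In
the original state, all of its terms other than $\mu(\gamma)$ vanish by
induction. So $\mu(\gamma)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:comm}}
Let $j_0$ be the parity of the $j$-grading on $M$. Let $\varepsilon$ multiply a
homogeneous element of $M$ by $(j-j_0)/2$, where $j$ is its total $j$-degree.
Then $\varepsilon$ commutes with $d$, and $[\varepsilon,h]=h$,
$[\varepsilon,U]=U$. On $M/UM$ we also have $[\varepsilon,F]=F$ for every
linear form $F$.

The operator $\pi\Omega\iota+h\varepsilon$ commutes with $d$ and with $h$, and
its commutator with $U$ is $hU$. By~\eqref{eq:dots}, the map that it induces on
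$M/UM$ satisfies the hypotheses of Lemma~\ref{lem:glue}. Let $\lambda$ be the
resulting linear form. Multiplication by $\lambda$ commutes with $\CD$. Hence
\[ \Psi=\pi(\Omega+\lambda)\iota+h\varepsilon \]
commutes with $d$ and maps $M$ into $UM$. The operator $\phi=U^{-1}\Psi$ has
bidegree $(2,4)$ and satisfies
\[ [\phi,d]=0,\qquad[\phi,h]=0,\qquad[\phi,U]=h . \]
These relations persist when $\phi$ is composed with the inclusion of the
summand $M_{\min}$ and the projection onto it. So on $M_{\min}$ we have
$\phi=h\,\partial/\partial U+\phi_0$, where $\phi_0$ is a matrix over
$\Z_2[h,U]$. The first relation becomes
\[ h\,\frac{\partial d}{\partial U}=[\phi_0,d]. \]
Let $f$ be the constant term of $\phi_0$. By~\eqref{eq:min}, the coefficients
of the monomial $h$ on the two sides give $\delta=[f,b]$. \qed

\section{Band moves and crossing changes}\label{sec:moves}

In this section we set $h=0$, so that $Z=F_0+F_1$ at every crossing. Denote the
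homology of $(\CT(D)/h,\CD)$ by $H(D)$. It is a finitely generated graded
$\Z_2[u]$-module.

\subsection{Crossing changes}
Denote the basis of $K(Z;F_0F_1)$ by $v,v'$ as before. Define maps between this
module, with $u$ adjoined, and the module of a crossing by
\begin{gather*}
I:\quad v\mapsto v_{10},\qquad v'\mapsto uv_{11}+F_1v_{00};\\
\Pi:\quad v_{00}\mapsto0,\quad v_{10}\mapsto uv,\quad
v_{01}\mapsto F_0v,\quad v_{11}\mapsto v'.
\end{gather*}
Both intertwine the operator of $K(Z;F_0F_1)$ with
$\CD_c=F_0a_0+F_1a_1+u\sigma$. One checks on the basis vectors that
\begin{equation}\label{eq:virtual}
\Pi I=u,\qquad I\Pi=u+[\CD_c,k],
\end{equation}
where $k$ sends $v_{01}$ to $v_{00}$ and kills the other basis vectors.

\begin{lem}\label{lem:cross}
If $D$ and $D'$ differ by a crossing change, then there are maps
$H(D)\to H(D')\to H(D)$ with composition $u^2$.
\end{lem}
\begin{proof}
A crossing change interchanges $F_0$ and $F_1$ and preserves $P$ and
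$K(Z;F_0F_1)$. Let $I'$ and $\Pi'$ be the maps for the new crossing. Take
$I'\Pi$ and $I\Pi'$, tensored with the identity on the other factors, and
use~\eqref{eq:virtual}.
\end{proof}

\subsection{Counting torsion summands}
The complex $M_{\min}/h$ is a direct sum of copies of $\Z_2[U]$ and of
complexes $\Z_2[U]\xrightarrow{U^k}\Z_2[U]$ with $k\ge1$. Let $n_1(D)$ be the
number of summands of the second kind, and let $n_2(D)$ be the number of those
with $k\ge2$. By~\eqref{eq:min},
\begin{equation}\label{eq:rank}
\rk\delta=n_1(D)-n_2(D).
\end{equation}
The module $H(D)$ is computed by the differential $u\,d$. So a summand with
exponent $k$ contributes $\Z_2[u]/(u^{2k+1})$, and the contractible part of $M$
contributes copies of $\Z_2[u]/(u)$. Hence $n_1(D)$ and $n_2(D)$ are the
minimal numbers of generators of $u\Tors H(D)$ and $u^3\Tors H(D)$,
respectively.

After $u$ is inverted, \eqref{eq:virtual} at all the crossings gives a homotopy
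equivalence between $\CT(D)/h$ and $\mathcal K[u^{\pm1}]$. By
Lemma~\ref{lem:state}, the free part of $H(D)$ has rank $2^{\ell-1}$.
Therefore
\begin{equation}\label{eq:excess}
\dim\tCH_{\Z_2}(L)=2^{\ell-1}+2n_1(D),\qquad e(L)=4n_1(D).
\end{equation}

\begin{lem}\label{lem:count}
Suppose that $\Z_2[u]$-linear maps $\phi:H(D)\to H(D')^{\oplus m}$ and
$\psi:H(D')^{\oplus m}\to H(D)$ satisfy $u\psi\phi=u^3$. Then
$n_2(D)\le m\,n_1(D')$.
\end{lem}
\begin{proof}
The module $u^3\Tors H(D)=\psi\phi\bigl(u\Tors H(D)\bigr)$ is a subquotient of
$\bigl(u\Tors H(D')\bigr)^{\oplus m}$. Over a principal ideal domain, passing
to a subquotient does not increase the minimal number of generators.
\end{proof}

\subsection{Band moves}\label{sec:bands}
Given two links related by a band move, shrink the band to a small planar
square. The links then have diagrams $D_0$ and $D_1$ that are the two
smoothings of one crossing $c_0$ in a diagram $D$. By second Reidemeister
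moves, we make the tangle outside $c_0$ connected, with at least one crossing.
We put the base point on the edge at the end $3$ of $c_0$.

Below, $F_0$, $F_1$, and $Z$ are the forms at $c_0$, and $P$ is the ring of
$D$. The ring of $D_i$ is $P/(F_i)$. It has one variable fewer than $P$, so
$F_i\ne0$. Let $T$ be the tensor product over $P$ of the modules of all the
crossings but $c_0$, with $u$ adjoined. Let $\CD'$ be the sum of the
corresponding terms of $\CD$. Then
\[ \CD'^2=F_0F_1Z,\qquad H(D_i)=H(T/F_iT,\CD'). \]
A class in $H(D_i)$ is represented by an element $z\in T$ for which
\begin{equation}\label{eq:z}
\CD'z=F_i\,z^*,\qquad\text{and then}\qquad \CD'z^*=F_{1-i}Z\,z .
\end{equation}
If $z=F_iy$, then $z^*=\CD'y$. If $z=\CD'y$, then $z^*=F_{1-i}Zy$. So
$z\mapsto z^*$ defines maps $S_i:H(D_i)\to H(D_{1-i})$, and $S_{1-i}S_i=Z$.

Follow the strand that leaves $c_0$ at the end $1$ until it first returns to
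$c_0$, at an end $r$. Let $J$ be the set of crossings that this path passes
exactly once, and put $\eta=\sum_{c\in J}\xi_c$. The sum $\sum_{c\in J}Z_c$
telescopes to $X_1+X_r$. Hence
\[ [\CD',\eta]=u(X_1+X_r),\qquad\eta^2=0 . \]
The two links have the same number of components exactly when $r=3$. Otherwise
we may assume that $r=2$, by changing the crossing $c_0$ and renaming the two
diagrams if necessary. In that case $D_0$ has one component more than $D_1$.

\begin{lem}\label{lem:nonor}
If $r=3$, then there are maps $H(D_0)\to H(D_1)$ and $H(D_1)\to H(D_0)$ whose
compositions in both orders equal $u^2$.
\end{lem}
\begin{proof}
Here $[\CD',\eta]=uZ$. For $z$ as in~\eqref{eq:z}, put $z'=uz+\eta z^*$. Then
\[ \CD'z'=F_{1-i}\,(uz^*+Z\eta z), \]
so $z'$ represents a class in $H(D_{1-i})$. If $z=F_iy$, then
$z'=\CD'(\eta y)+uF_{1-i}y$. If $z=\CD'y$, then $z'\equiv u\CD'y$ modulo
$F_{1-i}$. Hence the map is well defined on homology. Applying it twice gives
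\[ u(uz+\eta z^*)+\eta(uz^*+Z\eta z)=u^2z .\qedhere \]
\end{proof}

\begin{lem}\label{lem:or}
If $r=2$, then there is a $\Z_2[u]$-linear operator $\Theta$ on $H(D_0)$ such
that
\[ \Theta S_1S_0+S_1S_0\Theta=u^2\ \text{ on }H(D_0),\qquad
   u\,S_0\Theta S_1=u^3\ \text{ on }H(D_1). \]
\end{lem}
\begin{proof}
Here $\sum_{c\in J}Z_c=F_0$. The path misses the base edge. So there is a
derivation $\partial$ of $P$ that sends $X_e$ to $1$ on the edges of the path
and to $0$ on the other edges. We have $\partial F_0=0$ and
$\partial F_1=\partial Z=1$. As in~\eqref{eq:partial},
$[\CD',\partial]=\sum_{c\in J}\theta_c$.

For $c\in J$, let $Y_c$ send $v_{01}$ to $v_{10}$ and $v_{11}$ to $v_{00}$, and
kill $v_{00}$ and $v_{10}$. A check on the four basis vectors gives
$[\CD',Y_c]=Z_c\xi_c+u\theta_c$. Furthermore,
\[ \Bigl[\CD',\sum_{\{c,c'\}\subset J}\xi_c\xi_{c'}\Bigr]
   =u\sum_{c\in J}(F_0+Z_c)\,\xi_c , \]
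where the sum on the left is over unordered pairs of distinct crossings. It
follows that the operator
\[ \Theta=u^2\partial+u\sum_{c\in J}Y_c+\sum_{\{c,c'\}\subset J}\xi_c\xi_{c'} \]
on $T$ satisfies
\[ [\CD',\Theta]=uF_0\eta,\qquad[\Theta,F_0]=0,\qquad
   [\Theta,F_1]=[\Theta,Z]=u^2 . \]
Thus $\Theta$ is a chain map of $T/F_0T$. The first identity follows from
$S_1S_0=Z$.

For the second one, let $\CD'z=F_1z^*$. Then
\[ \CD'\Theta z^*=uF_0\eta z^*+\Theta F_0Zz
   =F_0\,\bigl(u^2z+u\eta z^*+Z\Theta z\bigr). \]
So $S_0\Theta S_1$ sends the class of $z$ to that of
$u^2z+u\eta z^*+Z\Theta z$. Modulo $F_1$ we have $Z=F_0$ and
\[ \CD'(\eta\Theta z)=uF_0\Theta z+\eta\,(uF_0\eta z+\Theta F_1z^*)
   \equiv u\,(Z\Theta z+u\eta z^*). \]
Hence the last two terms of that class become a boundary after multiplication
by~$u$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:moves} and~\ref{thm:main}}
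Choose diagrams $D$ and $D'$ of $L$ and $L'$ as in Lemma~\ref{lem:cross} or as
in section~\ref{sec:bands}. We check the hypothesis of Lemma~\ref{lem:count}.
For a crossing change it holds with $m=1$ by Lemma~\ref{lem:cross}. For a band
that preserves the number of components, it holds with $m=1$ by
Lemma~\ref{lem:nonor}. The other two cases follow from Lemma~\ref{lem:or}. If
the band raises the number of components, take $\phi=S_1$ and
$\psi=S_0\Theta$. For a fusion take $m=2$ and
\[ \phi(z)=(S_0z,\,S_0\Theta z),\qquad\psi(y,y')=\Theta S_1y+S_1y' . \]
In all cases $n_2(D)\le m\,n_1(D')$. By~\eqref{eq:rank} and~\eqref{eq:excess},
\[ 4\rk\delta\ \ge\ 4n_1(D)-4m\,n_1(D')=e(L)-m\,e(L'). \]
This is Theorem~\ref{thm:moves}. Theorem~\ref{thm:comm} and
Lemma~\ref{lem:turner} give $\rk\delta\le2\rk b\le2\,t(L)$, and
Theorem~\ref{thm:main} follows. \qed

\subsection{Proofs of Corollaries~\ref{cor:minimal} and~\ref{cor:forest}}
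Corollary~\ref{cor:minimal} is the case $t(L)=0$ of Theorem~\ref{thm:main}.

In Corollary~\ref{cor:forest} we have $e(L')=0$, which gives the lower bound.
The rank of $\CH(L)$ is at least $2^\ell$, the value of the Jones polynomial at
$q=1$. Each $\Z_2$ summand adds $2$ to $\dim\CH_{\Z_2}(L)$. This gives the
upper bound. If $t(L)=0$, then $e(L)=0$, and $L$ is a forest of unknots
by~\cite{XZ}. Finally, $n_2(D)=0$. By~\eqref{eq:rank} and~\eqref{eq:excess},
the differential $\delta$ pairs off all but $2^{\ell-1}$ generators. \qed

\section*{Appendix. The knot $8_{19}$}
This is the $(3,4)$-torus knot. One non-orientable band turns it into the
unknot~\cite{Bat}. According to the table in~\cite{Sh1}, its integer homology
is $\Z^8\oplus\Z_2$. Thus $t=1$ and $e=8$, and Theorem~\ref{thm:main} is an
equality.

The reduced homology has five generators, in the bidegrees
\[ (0,6),\quad(2,10),\quad(3,12),\quad(4,12),\quad(5,16). \]
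Theorem~\ref{thm:moves} forces both possible components of $\delta$, namely
$(0,6)\to(3,12)$ and $(2,10)\to(5,16)$. The only possible component of $b$ is
$(2,10)\to(3,12)$. The operator $f$ of Theorem~\ref{thm:comm} must therefore
have the components $(0,6)\to(2,10)$ and $(3,12)\to(5,16)$. So the inequality
$\rk\delta\le2\rk b$ is sharp as well.

\end{document}
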